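\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
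\newtheorem{rmk}[thm]{Remark}

\title{Polynomial potentials and the complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Liouville theorem for plurisubharmonic polynomial solutions of $\det(u_{i\bar j})=1$ on $\C^n$, of any degree, without assuming completeness. If the holomorphic coefficients of $u$ define a proper map, then $u$ is the squared norm of a polynomial automorphism, up to a pluriharmonic term. In particular $|z|^2$ is the only polynomial solution in Bochner normal form, and in each dimension the unrestricted Liouville statement is equivalent to the Jacobian conjecture.

We also settle the homogeneous case: the Monge-Amp\`ere foliation of a plurisubharmonic polynomial is always holomorphic. Thus every plurisubharmonic polynomial on $\C^2$ with $\det(u_{i\bar j})=0$ is, up to a pluriharmonic term, a function of one holomorphic polynomial.
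\end{abstract}

\section{Introduction and main results}

\subsection{Motivation from Liouville theorems and the Jacobian conjecture}

By the theorem of J\"orgens, Calabi and Pogorelov, entire convex solutions of $\det D^2u=1$ are quadratic. The complex equation
\begin{equation}\label{MA}
\det(u_{i\bar j})=1,\qquad u \text{ plurisubharmonic on } \C^n,
\end{equation}
is invariant under volume preserving holomorphic maps, so it has many more solutions. Each of them defines a Ricci-flat K\"ahler metric, and Calabi asked whether this metric must be flat (completeness is often made part of the question; see \cite{CHS, PZ}). For smooth solutions the answer is negative, by LeBrun's description of the Taub-NUT metric \cite{LeBrun}.

Positive results are known when the complex Hessian is bounded \cite{RS} and, by recent work, when $u$ is convex \cite{CHS}, has quadratic growth \cite{ChuLiu}, or satisfies a quadratic lower bound \cite{HuSheng}. All these hypotheses force the complex Hessian to be constant.

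Here we consider \emph{polynomial} solutions. We call a solution \emph{standard} if
\begin{equation*}
u=|\Psi|^2+\re p
\end{equation*}
for a polynomial automorphism $\Psi$ of $\C^n$ and a holomorphic polynomial $p$.

\begin{exm}
The standard solution $|z_1|^2+|z_2+z_1^2|^2$ has unbounded complex Hessian and grows only linearly along the curve $z_2=-z_1^2$. None of the results above applies to it.
\end{exm}

Any real polynomial on $\C^n$ can be written as
\begin{equation}\label{Expansion}
u=\re p+\sum_{\beta\neq0}P_\beta(z)\,\bar z^\beta,\qquad P_\beta(0)=0,
\end{equation}
with $p$, $P_\beta$ holomorphic. We attach to it the polynomial maps
\begin{equation*}
P_u=(P_\beta)_{\beta\ne0},\qquad Q_u=(P_\beta)_{|\beta|=1}.
\end{equation*}
Treating $z,\bar z$ as independent variables in \eqref{MA} and setting $\bar z=0$, we find that $Q_u\colon\C^n\to\C^n$ has Jacobian determinant $1$. So the classification of polynomial solutions is tied to the Jacobian conjecture, the statement that such maps are injective. Since Alp\"oge's example this is known to be false for $n\geq3$, while the case $n=2$ is open (see \cite{Gao}). A counterexample $\Psi$ with Jacobian determinant $1$ gives the non-standard solution $|\Psi|^2$. We ask whether the non-injectivity of $Q_u$ is the \emph{only} obstruction to a solution being standard.

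\subsection{Main results}

Our first result shows that it is.

\begin{thm}\label{MainThm}
Let $u$ be a real polynomial solving \eqref{MA}. The following are equivalent:
\begin{itemize}
\item[$(i)$] $u$ is standard;
\item[$(ii)$] $Q_u$ is injective;
\item[$(iii)$] $P_u$ is proper;
\item[$(iv)$] $u+\re h$ tends to $+\infty$ at infinity, for some entire function $h$.
\end{itemize}
\end{thm}

The proof is completed in Section \ref{CompletionSec}. The following consequence involves no condition at infinity.

\begin{cor}\label{BochnerCor}
If a real polynomial $u=|z|^2+\sum_{|\alpha|,|\beta|\geq2}c_{\alpha\beta}z^\alpha\bar z^\beta$ solves \eqref{MA}, then $u=|z|^2$.
\end{cor}

\begin{cor}\label{JacobianCor}
Fix $n$ and $d$. All polynomial solutions of \eqref{MA} with $\deg Q_u\le d$ are standard if and only if the Jacobian conjecture holds for maps $\C^n\to\C^n$ of degree at most $d$. In particular they are all standard if $d\le2$, or if $n=2$ and $d\le100$.
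\end{cor}

\begin{rmk}\label{MainRmk}
Let us clarify the scope of Theorem \ref{MainThm}.
\begin{itemize}
\item[$(i)$] We do \emph{not} prove that every polynomial solution is flat. The case left open is that in which $P_u$ is not proper. It can occur only when $Q_u$ is a counterexample to the Jacobian conjecture.
\item[$(ii)$] Completeness of the metric is part of the conclusion. Conversely, completeness easily implies that $P_u$ is proper (see Section \ref{CompletionSec}).
\item[$(iii)$] Positivity is needed. The polynomial $2\re(z_1\bar z_2)+|z_1|^4$ has constant Monge-Amp\`ere determinant and linear $Q_u$, but its indefinite metric is not flat.
\end{itemize}
\end{rmk}

Rescaled solutions of \eqref{MA} can degenerate to solutions of the homogeneous equation, and we need to understand these as well. In this case our result is unconditional.

\begin{thm}\label{DegenerateThm}
Let $u$ be a plurisubharmonic polynomial on $\C^n$, and let $r$ be the maximal rank of $(u_{i\bar j})$. Wherever this rank is attained, the kernel of the complex Hessian equals the kernel of $dP_u$. If $r=1$, then
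\begin{equation*}
u=s\circ h+\re p
\end{equation*}
for holomorphic polynomials $h$, $p$ and a subharmonic polynomial $s$ on $\C$.
\end{thm}

\begin{rmk}
For homogeneous $u$ on $\C^2$, Bharali and Stens{\o}nes \cite{BS} obtain such a factorisation assuming that $u$ is harmonic along the level sets of a holomorphic function. Simon \cite{Simon2} treats higher dimensions under the analogous assumption. Whether $\det(u_{i\bar j})=0$ suffices is a question arising in the bumping problem for pseudoconvex domains (see \cite{Simon1}), and Theorem \ref{DegenerateThm} shows that it does. Burns' criterion for a Monge-Amp\`ere foliation to be holomorphic \cite{Burns} requires parabolic leaves; our argument is local and uses no information on the leaves.
\end{rmk}

\begin{exm}
The function $(|y|^2+\re(\bar t y^2))/(1-|t|^2)$ is plurisubharmonic of rank $1$ for $|t|<1$, and its kernel is not holomorphic. So Theorem \ref{DegenerateThm} does not extend to rational functions.
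\end{exm}

\subsection{An analogue involving indefinite Euclidean spaces}

Throughout, $\V$ is a complex vector space of dimension $N$ with a nondegenerate Hermitian form $H$, of any signature. A map to $\V$, or a subset of $\V$, is \emph{full} if its image lies in no affine hyperplane. We deduce Theorem \ref{MainThm} from the following result.

\begin{thm}\label{BernsteinThm}
Let $M$ be a smooth connected complex affine variety and $f\colon M\to\V$ a full, proper morphism. If $f^*H$ is a positive definite K\"ahler-Einstein metric, then $H$ is positive definite and $f$ is an isomorphism.
\end{thm}

\begin{rmk}
For positive definite $H$ this follows from a local theorem of Umehara \cite{Umehara1}. For indefinite $H$, Loi and Mossa \cite{LoiMossa} show that the Einstein constant vanishes. The Gauss equation then says that the second fundamental form has zero length, which in the indefinite case does not make it zero.
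\end{rmk}

To prove Theorem \ref{BernsteinThm} we first show that a non-flat example has non-flat rescaled limits along every sequence of points (Section \ref{ScaleSec}). Among such limits we find one with a cocompact solvable group of homotheties, and we exclude it by the maximum principle (Section \ref{OrbitSec}).

\section{Some background}

\subsection{Functions of finite rank}

Following Umehara \cite{Umehara2}, a function has \emph{finite rank} if it is a finite sum $\sum a_i\bar b_i$ with $a_i,b_i$ holomorphic. These functions form an algebra, stable under differentiation and under restriction to complex submanifolds. On a disc, if $\psi_{t\bar t}$ has finite rank then so does $\psi$. We will often use \emph{polarisation}: a function of $(z,w)$ on a connected manifold, holomorphic in $z$ and antiholomorphic in $w$, is determined by its values on an open piece of the diagonal.

The next lemma is a variant of the transcendence results in \cite{LoiMossa, Umehara2}.

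\begin{lemma}\label{AxLem}
If $\psi$ and $e^\psi$ both have finite rank on a disc, then $\psi$ is harmonic.
\end{lemma}
\begin{proof}
Let $\psi(t,s)$ be the polarisation. Subtracting $\psi(t,0)+\psi(0,s)-\psi(0,0)$ preserves the hypotheses, so we may assume $\psi(t,0)=\psi(0,s)=0$. If $\psi\neq0$, the series $\psi(\cdot,s)\in t\C[[t]]$ form an uncountable set. So for every $m$ we can find $m$ of them, $\psi_1,\dots,\psi_m$, which are linearly independent over $\Q$. By Ax's theorem \cite{Ax}, the field generated by the $\psi_i$ and $e^{\psi_i}$ has transcendence degree at least $m+1$ over $\C$. But all the functions $\psi(\cdot,s)$, $e^{\psi(\cdot,s)}$ lie in a fixed finite dimensional vector space, a contradiction.
\end{proof}

\subsection{Bochner coordinates}\label{BochnerSec}

Let $f\colon M\to\V$ be a holomorphic map from a connected $n$-dimensional manifold. Suppose that $g=f^*H$ is positive definite and Ricci-flat near a point $x$. Identify $df(T_xM)$ with $\C^n$ by an orthonormal basis and let $W$ be its orthogonal complement, so that
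\begin{equation*}
f-f(x)=(q,F)\colon M\to\C^n\oplus W.
\end{equation*}
The components of $q$ are the Bochner coordinates at $x$ (see \cite{Calabi}; their use for Einstein metrics goes back to Hulin \cite{Hulin}).

\begin{lemma}\label{DetLem}
For all $z,w\in M$ we have, in any local coordinates,
\begin{equation}\label{DetIdentity}
\det\big(H(\del_if(z),\del_jf(w))\big)=\det dq(z)\,\overline{\det dq(w)}.
\end{equation}
In particular $q$ is a local biholomorphism exactly where $g$ is nondegenerate.
\end{lemma}
\begin{proof}
Call the left hand side $D(z,w)$. Near $x$, Ricci-flatness gives $D(z,z)=|h(z)|^2$ with $h$ holomorphic, so $D(z,w)=h(z)\overline{h(w)}$. Thus $D(z,w)D(x,x)=D(z,x)D(x,w)$ near $(x,x)$, and so on $M\times M$. In coordinates orthonormal at $x$ we have $D(x,x)=1$ and $D(z,x)=\det dq(z)$.
\end{proof}

Near $x$, the image of $f-f(x)$ is the graph of a germ $\phi_x=F\circ q^{-1}$, with $\phi_x(0)=0$ and $d\phi_x(0)=0$. The \emph{kernel at $x$} is
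\begin{equation*}
\kappa_x(a,b)=H(\phi_x(a),\phi_x(b)).
\end{equation*}
Thus $|a|^2+\kappa_x(a,a)$ is a potential for $g$. Write $B_r\subset\C^n$ for the ball of radius $r$. If $\kappa_x$ extends to $B_r\times B_r$ with $|\kappa_x|\le r^2$, the Schwarz lemma gives
\begin{equation}\label{Schwarz}
|\kappa_x(a,b)|\le r^{-2}|a|^2|b|^2.
\end{equation}
If $g$ is flat then $\kappa_x=0$, by polarisation in flat coordinates.

Suppose $f$ is full. Then the values of $\phi_x$ on any neighbourhood of $0$ span $W$, on which $H$ is nondegenerate. Hence $\kappa_x=0$ if and only if $N=n$, and $\kappa_x$ extends to $B_r\times B_r$ if and only if $\phi_x$ extends to $B_r$. Bounds on $\kappa_x$ give bounds on $\phi_x$, up to isometries of $W$, as follows.

\begin{lemma}\label{GramLem}
Fix a norm on $W$. There is a constant $C$ such that, if $E\subset W$ spans $W$ and $|H|\le\eps^2$ on $E\times E$, then some isometry of $(W,H)$ maps $E$ into the ball of radius $C\eps$.
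\end{lemma}
\begin{proof}
The set $E$ is bounded, since $H$ is nondegenerate. Choose a basis $e_1,\dots,e_m$ in $\overline E$ maximising the modulus of the determinant. By Cramer's rule, the elements of $E$ have coordinates of modulus at most $1$ in this basis. The Gram matrix of the $e_i$ has eigenvalues of modulus at most $m\eps^2$. Diagonalising it by a unitary matrix and rescaling, we get an $H$-orthonormal basis in which the $e_i$ have coordinates of modulus at most $\sqrt m\,\eps$. Now map this basis to a fixed $H$-orthonormal basis.
\end{proof}

We denote by $\cG$ the group of complex affine transformations of $\V$ whose linear part multiplies $H$ by a positive constant.

\subsection{Limits of algebraic functions and varieties}\label{LimitsSec}

A holomorphic function $\phi$ on a domain in $\C^m$ has \emph{degree at most $d$} if $P(z,\phi(z))=0$ for some nonzero polynomial $P$ of degree at most $d$. For vector valued functions we apply this to each component.

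\begin{lemma}\label{CartwrightLem}
A sequence of holomorphic functions of bounded degree on a connected domain, which is uniformly bounded on a nonempty open subset, is locally uniformly bounded.
\end{lemma}
\begin{proof}
On a general line, a function of degree at most $d$ is constant or takes each value at most $d$ times. By Cartwright's theorem (\cite{Hayman}, Chapter 2), a function $\sum a_kt^k$ on the unit disc with this property has modulus at most $C_d(1-|t|)^{-2d}\max_{k\le d}|a_k|$. So a bound near the centre of a ball contained in the domain gives a bound on compact subsets of that ball. We conclude using chains of balls.
\end{proof}

Let $X_j\subset\V$ be irreducible varieties of dimension $n$ and degree $d$. Along a subsequence their projective closures converge in the Chow variety. The affine part $X_\infty$ of the support of the limit has pure dimension $n$ and contains all limits of points of the $X_j$.

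Moreover, at a dense set of smooth points, the tangent space of $X_\infty$ is a limit of tangent spaces of the $X_j$. Indeed, near a smooth point of $X_\infty$ the $X_j$ are branched covers of a ball in its tangent space. The branch loci lie in hypersurfaces of bounded degree, which converge along a further subsequence. Away from the limit hypersurface, the sheets are graphs converging to $X_\infty$.

\section{Degenerate potentials}

\subsection{The Monge-Amp\`ere foliation}

\begin{prop}\label{KernelProp}
Let $f\colon M\to\V$ be a holomorphic map from a connected manifold, with $g=f^*H\geq0$. If $g$ has maximal rank at $z$ and $\xi\in\ker g_z$, then $df(\xi)$ is $H$-orthogonal to $df(T_wM)$ for all $w\in M$.
\end{prop}

\begin{proof}
Let $r$ be the maximal rank. If $r=0$ the claim follows by polarisation, so assume $r\geq1$. On the open set where the rank is $r$, the kernel is tangent to a foliation with complex leaves \cite{BK}. We show that it is a holomorphic subbundle.

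Set $u=H(f,f)$. Around a point of this open set, choose coordinates $(y,t_1,\dots,t_k)$, $y\in\C^r$, in which the leaf through the point is $\{y=0\}$. Let $t$ be one of the $t_l$, and set the others equal to zero. Write $L=(u_{y_i\bar y_j})>0$ and $b=(u_{y_i\bar t})$. The rank condition is
\begin{equation}\label{HCMA}
u_{t\bar t}=b^*L^{-1}b.
\end{equation}
From now on, $L$ and the symmetric matrix $C=(u_{y_iy_j\bar t})$ are evaluated at $y=0$. Since $b$ vanishes there, $b=Cy+L_{\bar t}\bar y+O(|y|^2)$. The terms of order two in $y,\bar y$ in \eqref{HCMA} give
\begin{equation*}
L_{t\bar t}=L_tL^{-1}L_{\bar t}+C(L^T)^{-1}C^*,\qquad
C_t=L_tL^{-1}C+C(L^T)^{-1}(L^T)_t.
\end{equation*}
The second identity says that $\Theta=L^{-1}C(L^T)^{-1}$ is antiholomorphic in $t$. The first yields the curvature formula of Bedford and Burns \cite{BB},
\begin{equation}\label{Twist}
(\log\det L)_{t\bar t}=\tr\big(L^{-1}C(L^T)^{-1}C^*\big)=\tr(\Theta C^*).
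\end{equation}
The entries of $L$ and $C^*$ have finite rank. So $\det L$ has finite rank, and by \eqref{Twist} so does $\log\det L$. By Lemma \ref{AxLem}, \eqref{Twist} vanishes. Its middle term is a squared norm of $C$, so $C=0$.

The kernel of $g$ is spanned by vector fields $\xi_l=\del_{t_l}+\sum_ic_{li}\del_{y_i}$, with coefficients determined by $u_{t_l\bar y_j}+\sum_ic_{li}u_{y_i\bar y_j}=0$. These coefficients vanish on the leaf, so their $\bar t$-derivatives vanish at the origin. Their $\bar y$-derivatives vanish there because $u_{t_l\bar y_i\bar y_j}=0$. As the point was arbitrary, the kernel is holomorphic.

Finally, for a holomorphic section $\xi$ of the kernel we have $H(df_z(\xi),df_z(\cdot))=0$. The claim follows by polarisation.
\end{proof}

\subsection{Reducible limits}

Fix an orthogonal splitting $\V=\C^n\oplus W$, with $H$ standard on $\C^n$ and $n\geq2$. Let $q$, $F$ be the projections, and set
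\begin{equation*}
K(v,w)=H(Fv,Fw).
\end{equation*}
Let $X\subset\V$ be a variety of pure dimension $n$ such that
\begin{itemize}
\item[$(a)$] $H\geq0$ on the tangent space at each smooth point;
\item[$(b)$] $\det(H(v_i,w_j))=\det(qv_i)\,\overline{\det(qw_j)}$ whenever $(v_i)$, $(w_j)$ are bases of the tangent spaces at two smooth points.
\end{itemize}
Fix an irreducible hypersurface $\Sigma\subset\C^n$. An irreducible subvariety of $\V$ \emph{lies over} $\Sigma$ if the closure of its image under $q$ is $\Sigma$.

\begin{lemma}\label{ChainLem}
Let $X_0,\dots,X_m$ be distinct irreducible components of $X$. Suppose that $X_0$ contains the graph of a germ $\phi\colon(\C^n,0)\to(W,0)$ with $d\phi(0)=0$, and that $K=0$ on $X_0\times X_0$. Suppose that, for each $k\geq1$, the component $X_k$ lies over $\Sigma$, and so does some irreducible $\Sigma_k\subset X_k\cap X_{i(k)}$ with $i(k)<k$. Then $K=0$ on $\cU\times\cU$, where $\cU=X_0\cup\dots\cup X_m$.
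\end{lemma}

\begin{proof}
By induction we may assume that $m\geq1$ and that the claim holds for $\cU'=X_0\cup\dots\cup X_{m-1}$. All the $\Sigma_k$ have dimension $n-1$ and are contained in $\cU'$.

For a smooth point $z\in X_m$ consider the linear map $p_z(v)=H(v,\cdot)|_{T_zX_m}$. Since $q$ is not injective on $T_zX_m$, condition $(b)$ shows that $p_z$ has rank at most $n-1$ on every $X_k$.

For general $z$, it has rank $n-1$ on every $\Sigma_k$. Indeed $K$ vanishes on $\Sigma_m\times\Sigma_k$, so $H$ pairs perfectly the tangent spaces of $\Sigma_m$ and $\Sigma_k$ at points above the same general point of $\Sigma$. The normalisation of $X_m$ is smooth at general points above $\Sigma_m$, so the assertion follows by semicontinuity. Taking $k=m$, we also see that the form induced by $H$ on $X_m$ has maximal rank $n-1$.

It follows that, for general $z$,
\begin{equation*}
\overline{p_z(X_k)}=\overline{p_z(\Sigma_k)}=\overline{p_z(X_{i(k)})},
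\end{equation*}
so the varieties $\overline{p_z(X_k)}$, $0\le k\le m$, all coincide. By Proposition \ref{KernelProp} there is a nonzero $\xi\in T_zX_m$ such that $H(\cdot,\xi)$ is constant on $X_m$. This function factors through $p_z$, so it is constant on $\cU$, and it vanishes there because $0\in X_0$. A branch of $X_0$ is tangent to $\C^n$ at $0$, hence $q\xi=0$. Therefore $K(\xi,w)=H(\xi,w)=0$ for all $w\in\cU$.

So for $w\in\cU$ the map $(q,K(\cdot,w))$ has rank at most $n-1$ on $X_m$, and the images of $X_m$ and $\Sigma_m$ under this map have the same closure. Thus $K(\cdot,w)$ vanishes on $X_m$ as soon as it vanishes on $\Sigma_m$. This applies first to $w\in\cU'$. By Hermitian symmetry it then applies to $w\in X_m$.
\end{proof}

\section{Application to Ricci-flat varieties}

\subsection{A lower bound for the kernel}\label{ScaleSec}

\begin{definition}
Let $\delta>0$. A number $r>0$ is a \emph{$\delta$-radius} for a kernel $\kappa$ if $\kappa$ extends to $B_r\times B_r$ and
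\begin{equation*}
\sup_{B_r\times B_r}|\kappa|\le r^2,\qquad\sup_{B_{r/2}\times B_{r/2}}|\kappa|\geq\delta r^2.
\end{equation*}
\end{definition}

An algebraic function such as $\eps/(1-t)$ can be very small on a disc and still have a singularity nearby. The next result rules out this behaviour for the kernels $\kappa_x$.

\begin{prop}\label{ScaleProp}
Let $M$ be a smooth connected affine variety of dimension $n<N$, and $f\colon M\to\V$ a full, proper morphism with $f^*H$ positive definite and Ricci-flat. Then there is $\delta>0$ such that $\kappa_x$ has a $\delta$-radius for every $x\in M$.
\end{prop}

\begin{proof}
All kernels are nonzero, so the metric is not flat and $n\geq2$. We pass to subsequences without comment.

\smallskip\noindent\emph{Step 1: reduction to an extension problem.}
By \eqref{Schwarz} there is a largest $r=\rho(x)$ such that $\kappa_x$ extends to $B_r\times B_r$ with $|\kappa_x|\le r^2$. If the Proposition fails, there are points $x_j$ for which $\rho(x_j)$ is not a $(1/j)$-radius. Composing $f$ with elements of $\cG$, we obtain maps
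\begin{equation*}
f_j=(q_j,F_j)\colon M\to\C^n\oplus W
\end{equation*}
to a fixed splitting of $\V$, with $f_j(x_j)=0$, $df_j(T_{x_j}M)=\C^n$, and $\rho(x_j)=1$. The corresponding $\phi_j\colon B_1\to W$ have kernels $\kappa_j$ tending to $0$ on $B_{1/2}\times B_{1/2}$. We remain free to apply isometries of $W$.

It suffices to show that $\phi_j$ extends to $B_3$ for large $j$. Indeed, by Lemma \ref{GramLem} we can arrange that $\phi_j\to0$ on $B_{1/2}$. The varieties $f_j(M)$ have a fixed degree, so the $\phi_j$ have bounded degree. Lemma \ref{CartwrightLem} then gives $\phi_j\to0$ on $B_2$, contradicting $\rho(x_j)=1$.

\smallskip\noindent\emph{Step 2: choice of lines.}
Each component of $F_j$ satisfies a polynomial equation of bounded degree whose coefficients are polynomials in $q_j$. Away from the zeros of the leading coefficients, $F_j$ is locally bounded in terms of $q_j$. Since $f_j$ is proper and $q_j$ is a local biholomorphism (Lemma \ref{DetLem}), $q_j$ is a finite covering there.

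Let $\pi(y,t)=t\cdot(1,y)$ for $(y,t)\in\C^{n-1}\times\C$. Let $\Delta_j$ be the squarefree part of the pullback by $\pi$ of the product of the leading coefficients. After rescaling, $\Delta_j\to\Delta\neq0$. The leading coefficients and discriminants of the $\Delta_j$ with respect to $t$ also have nonzero limits after rescaling. So there is a ball $Y\subset\C^{n-1}$, with centre $y_0$, over a neighbourhood of whose closure the zero set of $\Delta_j$ consists of disjoint holomorphic graphs
\begin{equation*}
t=t_1(y),\dots,t=t_m(y),
\end{equation*}
and that of $\Delta$ consists of disjoint holomorphic graphs $t=\theta(y)$. The roots $t_i$ depend on $j$, but $m$ does not. Each $\theta$ is a limit of roots, and the roots have no other finite accumulation.

The differences $t_i-t_k$, $i\neq k$, have bounded degree and no zeros. Divide them by their maximum modulus on a smaller ball. By Lemma \ref{CartwrightLem} and Hurwitz's theorem they then converge to nowhere vanishing functions. So, shrinking $Y$ about $y_0$, we can assume that for all $j$ and all $y\in Y$
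\begin{equation}\label{RootMotion}
|(t_i-t_k)(y)-(t_i-t_k)(y_0)|\le\frac{|(t_i-t_k)(y_0)|}{2m+2}.
\end{equation}
Shrinking further, we find disjoint closed discs $D_0,\dots,D_l\subset\C$ such that each $\theta$ maps $\overline Y$ into the interior of one of them. We take $D_0$ centred at $0$, with $\pi(\overline Y\times D_0)\subset B_{1/4}$. Each of the other discs receives exactly one $\theta$ and is centred at $\theta(y_0)$. Join $D_0$ to each of the other discs by disjoint arcs, running outside the discs.

Let $Y'\subset Y$ be the closed concentric ball of half the radius. By the Bernstein-Walsh inequality there is $\Lambda$ such that $\sup_{B_1}|P|\le\Lambda^k\sup_{y\in Y'}|P(1,y)|$ for all homogeneous polynomials $P$ of degree $k$. Fix $R>3\Lambda$ such that all the discs lie in $\{|t|<R\}$. If $\phi_j\circ\pi$ extends holomorphically from $Y\times D_0$ to $Y\times\{|t|<R\}$, then the Taylor series of $\phi_j$ converges on $B_3$, and we are done.

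For large $j$, the function $\phi_j\circ\pi$ can be continued along all paths in $Y\times\{|t|<R\}$ which avoid the interiors of the discs. If, for every $k\geq1$, its continuation along the $k$-th arc extends over $Y\times D_k$, then the monodromy is trivial and we get the required extension. So assume that this fails, for all $j$, for one disc $D=D_k$, receiving the graph $\theta$. We will reach a contradiction.

\smallskip\noindent\emph{Step 3: a path along which $F_j$ becomes large.}
Lift the arc to $M$, at $y=y_0$, starting on the graph of $\phi_j$. Let $C_j$ be the connected component of $q_j^{-1}(\pi(\{y_0\}\times D))$ containing the endpoint. If $F_j$ were bounded on $C_j$, then $C_j$ would be compact and would map isomorphically onto the disc. Our continuation would then be holomorphic near $(\{y_0\}\times D)\cup(Y\times\del D)$, and so on $Y\times D$ by Hartogs' theorem. Hence $F_j$ is unbounded on $C_j$.

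Let $D'_j\subset D$ be concentric closed discs, with radii tending to zero, whose interiors contain all the $t_i(y_0)$ lying in $D$. Over the complementary annulus $C_j$ is a finite covering. So the part of $C_j$ over $D_j'$ is connected, and $F_j$ is unbounded on it. Since $\phi_j(B_{1/4})$ spans $W$, this part contains a point $z_j$ with
\begin{equation}\label{LargePairing}
\sup_{a\in B_{1/4}}|H(F_j(z_j),\phi_j(a))|>1.
\end{equation}
Choose a path $c_j\colon[0,1]\to M$ which lifts the arc, then lifts a radius of $D$ as far as $\del D_j'$, and then stays over $D_j'$ and ends at $z_j$. Write $q_j(c_j(s))=\pi(y_0,t(s))$. Perturbing the last part, and $z_j$, we can assume $t(s)\ne t_i(y_0)$ for all $s$ and $i$.

\smallskip\noindent\emph{Step 4: moving the path with $y$.}
Put $d_i=|t(s)-t_i(y_0)|$ and $\chi_i=d_i^{-1}/\sum_kd_k^{-1}$, and define
\begin{equation*}
\tau_s(y)=t(s)+\sum_i\chi_i\,(t_i(y)-t_i(y_0)).
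\end{equation*}
For every $k$ we have $\sum_i\chi_id_i\le md_k$ and $|(t_i-t_k)(y_0)|\le d_i+d_k$. So \eqref{RootMotion} gives
\begin{equation}\label{Distances}
\tfrac12d_k\le|\tau_s(y)-t_k(y)|\le\tfrac32d_k.
\end{equation}
In particular $(y,\tau_s(y))$ avoids the zeros of $\Delta_j$. Hence $\pi(y,\tau_s(y))$ lifts to a continuous family of holomorphic maps $Y\to M$, taking $y_0$ to $c_j(s)$. Composing with $f_j$ we obtain maps
\begin{equation*}
\gamma_{j,s}\colon Y\to f_j(M)\subset\V.
\end{equation*}
They have bounded degree, because $\tau_s$ is a linear combination of $1$ and the roots.

Suppose we apply isometries of $W$ such that $\phi_j\to\phi$ on $B_1$. Let $X_0$ be the Zariski closure of the graph of $\phi$. Since $\kappa_j\to0$, we have $K=0$ on $X_0\times X_0$. For sequences $s_j\in[0,1]$ and $y_j\to y$ in $Y'$, the following hold.
\begin{itemize}
\item[$(1)$] If $t(s_j)$ stays away from $\theta(y_0)$, then $\gamma_{j,s_j}(y_j)$ is bounded and its limit points lie in $X_0$.
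\item[$(2)$] If $t(s_j)\to\theta(y_0)$, then $q(\gamma_{j,s_j}(y_j))\to\pi(y,\theta(y))$.
\end{itemize}
Statement $(2)$ follows from \eqref{Distances}. In case $(1)$, follow $c_j$ up to $s_j$ and then move from $y_0$ to $y_j$ along the graph of $\tau_{s_j}$. By \eqref{Distances}, the corresponding paths in $Y\times\C$ have bounded length and stay in a compact subset of $\{\Delta\neq0\}$. We may assume that they converge, and cover the limit by a finite chain of balls with closures in $\{\Delta\neq0\}$. By Lemma \ref{CartwrightLem}, the continuations of $\phi_j\circ\pi$ along this chain converge to a continuation of $\phi\circ\pi$. This proves $(1)$.

\smallskip\noindent\emph{Step 5: passing to the limit.}
Consider the compact sets
\begin{equation*}
E_j(s)=\{(a,\phi_j(a)):|a|\le\tfrac14\}\cup\bigcup_{s'\le s}\gamma_{j,s'}(Y').
\end{equation*}
The maximum of $|K|$ on $E_j(s)\times E_j(s)$ is continuous in $s$ and unaffected by isometries of $W$. At $s=0$ it tends to zero, by $(1)$ and Lemma \ref{GramLem}. At $s=1$ it exceeds $1$, by \eqref{LargePairing}. Choose $s_j$ where it equals $1$. By Lemma \ref{GramLem}, we can now normalise $f_j$ so that the sets $E_j(s_j)$ are uniformly bounded.

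In this normalisation $\phi_j\to\phi$ on $B_1$, by Lemma \ref{CartwrightLem}, and $f_j(M)$ converges to a variety $X_\infty$ having $X_0$ as a component. By \eqref{DetIdentity} and Section \ref{LimitsSec}, $X_\infty$ satisfies conditions $(a)$ and $(b)$. Let $\Sigma$ be the Zariski closure of $\{\pi(y,\theta(y)):y\in Y\}$. It is an irreducible hypersurface, since $0\notin D$. Let $\cU$ be a maximal union of components of $X_\infty$ as in Lemma \ref{ChainLem}, so that $K=0$ on $\cU\times\cU$.

Let $a\in\Sigma$ be general. A component of $X_\infty$ which does not lie over $\Sigma$ meets $q^{-1}(a)$ in a finite set. A component which lies over $\Sigma$, and is not part of $\cU$, does not meet $\cU\cap q^{-1}(a)$, by maximality. Consequently
\begin{itemize}
\item[$(3)$] every connected subset of $X_0\cup(X_\infty\cap q^{-1}(a))$ which meets $X_0$ is contained in $\cU$.
\end{itemize}

We claim that every limit of points of $E_j(s_j)$ lies in $\cU$. This is clear for points on the graph of $\phi_j$. Otherwise the points lie on maps $\gamma_{j,s'_j}$ with $s'_j\le s_j$, and by Lemma \ref{CartwrightLem} these converge on $Y$ to a holomorphic map $\gamma$. Take $y\in Y'$ such that $a=\pi(y,\theta(y))$ is general. The paths $\{\gamma_{j,s}(y):s\le s_j'\}$ are uniformly bounded, so they have a connected Hausdorff limit, containing $\gamma(y)$. By $(1)$, $(2)$ and $(3)$, this limit is contained in $\cU$. Such $y$ are dense in $Y'$, so $\gamma(Y')\subset\cU$, proving the claim.

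Since $|K|$ attains the value $1$ on $E_j(s_j)\times E_j(s_j)$, it also attains it on $\cU\times\cU$. This is the required contradiction.
\end{proof}

\subsection{Closed orbits and homotheties}\label{OrbitSec}

A \emph{model} is a full irreducible variety $X\subset\V$, of dimension $n<N$, on which $H$ induces a positive definite Ricci-flat metric near some smooth point. Let $f\colon\widetilde X\to\V$ be its normalisation, and let $\Omega=dq_1\wedge\dots\wedge dq_n$, for Bochner coordinates at that point. Define
\begin{equation*}
X^\circ=\{x\in\widetilde X_{\mathrm{reg}}:\Omega(x)\neq0\}.
\end{equation*}
This is a connected Zariski open set. By Lemma \ref{DetLem} it is exactly the part of $\widetilde X_{\mathrm{reg}}$ where $f^*H$ is positive definite. The metric on $X^\circ$ is Ricci-flat, and all its kernels are nonzero.

\begin{definition}
A model is \emph{regular} if there is $\delta>0$ such that $\kappa_x$ has a $\delta$-radius for all $x\in X^\circ$.
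\end{definition}

We will show that regular models do not exist. First we check that regularity passes to limits.

\begin{lemma}\label{LimitLem}
Let $X$ be a regular model, and $X'$ a model of the same dimension, possibly in another Hermitian space. Suppose that some kernel of $X'$ is a uniform limit, near the origin, of rescaled kernels $c^{-2}\kappa_x(ca,cb)$ of $X$. Then $X'$ is regular.
\end{lemma}
\begin{proof}
Suppose kernels $\kappa_j$ with $\delta$-radii $r_j$ converge near the origin to $\kappa\neq0$. The $r_j$ are bounded above, by \eqref{Schwarz}. They are bounded away from zero, because $|\kappa_j(a,b)|\le C|a|^2|b|^2$ near the origin. By Montel's theorem, any limit $r$ of the $r_j$ is a $\delta$-radius for $\kappa$, and along a subsequence $\kappa_j\to\kappa$ locally uniformly on $B_r\times B_r$.

Let $\cK$ be the set of nonzero limits of rescaled kernels of $X$, in all orthonormal frames. Each element of $\cK$ has a $\delta$-radius. The set of $x\in (X')^\circ$ with $\kappa_x\in\cK$ is nonempty. It is open, because the kernels at nearby points are determined by the potential $|a|^2+\kappa_x(a,a)$ and depend continuously on $\kappa_x$. It is closed by a diagonal argument, because along a convergent sequence of points the radii $r$ above are bounded away from zero. So it is all of $(X')^\circ$.
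\end{proof}

Suppose that regular models exist. Choose one for which $(n,N,d)$, where $d=\deg X$, is lexicographically minimal. The group $\cG$ acts on the Chow variety of $n$-cycles of degree $d$ in the projective closure of $\V$. Among regular models in $(\V,H)$ with these invariants, choose $X$ whose orbit has minimal dimension. We call such an $X$ \emph{minimal}, and write $\cG_X$ for its stabiliser.

\begin{lemma}\label{CocompactLem}
If $X$ is minimal, then $\cG_X$ acts cocompactly on $X^\circ$.
\end{lemma}
\begin{proof}
Let $x_j\in X^\circ$ be any sequence. By Lemma \ref{GramLem}, there are $g_j\in\cG$ taking the branch of $X$ at $x_j$ to the graph of a map $\phi_j\colon B_1\to W$, with the $\phi_j$ uniformly bounded and with $1$ as a $\delta$-radius. Along a subsequence $\phi_j\to\phi$, the kernel of $\phi$ is nonzero, and the cycles $g_jX$ converge.

Let $X'$ be the component of the limit containing the graph of $\phi$. Project $X'$ to the quotient of its linear span by the radical of $H$ on that span. This does not change the kernel or increase the degree. By Lemma \ref{LimitLem}, the closure of the image is a regular model. Minimality of $N$ shows that $X'$ is itself full, hence a regular model, and minimality of $d$ shows that it is the whole limit cycle.

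The orbit $\cG X$ is semialgebraic. So it is locally closed, and its frontier consists of orbits of smaller dimension. Therefore $X'=gX$ for some $g\in\cG$. As $\cG/\cG_X\to\cG X$ is a homeomorphism, we can write $g_j=e_jh_j$ with $e_j\to g$ and $h_j\in\cG_X$.

The embeddings $e_j^{-1}\circ(\mathrm{id},\phi_j)\colon B_1\to X$ converge to $g^{-1}\circ(\mathrm{id},\phi)$. Their lifts to $\widetilde X$ take $0$ to $h_jx_j$. Since $\widetilde X\to X$ is finite, a subsequence of the lifts converges to the lift of the limit embedding, which takes values in $X^\circ$. So $h_jx_j$ has a subsequence converging in $X^\circ$.
\end{proof}

Up to finite index, $\cG_X$ is a real algebraic group. By the Levi and Iwasawa decompositions it has a cocompact subgroup
\begin{equation*}
S=A\ltimes U,
\end{equation*}
where $U$ is unipotent and $A$ is the identity component of a split torus. The linear part of $s\in S$ has positive real eigenvalues, and multiplies $H$ by a constant $c(s)>0$, with $c=1$ on $U$.

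The complexification $S_\C=A_\C\ltimes U_\C$ acts algebraically on $\V$ and preserves $X$, so it acts on $\widetilde X$. The group $S$ scales the volume form $|\Omega|^2$ by constants, so it preserves the line $\C\,\Omega$. Hence so does $S_\C$, and $S_\C$ preserves $X^\circ$.

Note that $S$ acts \emph{freely} on $X^\circ$. Indeed, if $s$ fixes $x$, it acts on $T_xX^\circ$ as a similarity with positive eigenvalues, that is, as a scalar $\lambda>0$. Then $\kappa_x(\lambda a,\lambda b)=\lambda^2\kappa_x(a,b)$. Since $\kappa_x$ is nonzero and vanishes to order at least four, $\lambda=1$. So $s$ is the identity near $x$, and hence on $\V$, because $X$ is full.

We will use Bochner's formula $\Delta|\tau|^2=|\nabla\tau|^2$ for holomorphic tensors $\tau$ on a Ricci-flat K\"ahler manifold. With Lemma \ref{CocompactLem} and the maximum principle, it gives:
\begin{itemize}
\item[$(\dagger)$] a holomorphic tensor on $X^\circ$ whose norm is $S$-invariant is parallel.
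\end{itemize}

\begin{lemma}\label{UnipotentLem}
If $X$ is minimal, then $U$ is trivial.
\end{lemma}
\begin{proof}
Let $O=S_\C x$ be an orbit of minimal dimension in $X^\circ$. It is closed, so $S$ acts cocompactly on it. The stabiliser of $x$ contains no nontrivial torus. Otherwise, after conjugation, a subtorus of $A_\C$ would fix a point, and this subtorus meets $A$ nontrivially. So the stabiliser has finite image $\Gamma$ in $A_\C$, and there is an equivariant map $O\to A_\C/\Gamma$ with fibre $O'=U_\C x$. Since $A$ acts properly on $A_\C/\Gamma$, the group $U$ acts cocompactly on $O'$.

As an orbit of a unipotent group, $O'$ is isomorphic to $\C^k$ for some $k$. Suppose a nonzero real polynomial on $O'\cong\R^{2k}$ vanishes on some $U$-orbit. By unipotence there is a $U$-invariant one. It is bounded, hence constant, which is absurd. So all $U$-orbits in $O'$ are Zariski dense and, being semialgebraic, open. Thus $U$ acts simply transitively on $O'$.

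The group $U$ preserves both the induced K\"ahler metric and the standard holomorphic volume form of $O'\cong\C^k$. So this metric is Ricci-flat. A nonabelian nilpotent Lie group has no Ricci-flat left invariant Riemannian metric (\cite{Milnor}, Theorem 2.4). Hence $U$ is abelian, of real dimension $2k$.

Suppose $k>0$. Elements $\zeta$ of the Lie algebra $\fu_\C$ define affine vector fields $v\mapsto\zeta(v)$ on $\V$. Denote conjugation with respect to $\fu$ by a bar, and consider the Hermitian form
\begin{equation*}
\sigma(\zeta,\eta)=H(\zeta(v),\eta(v))-H(\bar\eta(v),\bar\zeta(v))
\end{equation*}
on $\fu_\C$. It does not depend on $v$: for $\zeta,\eta\in\fu$ it equals $2i\im H(\zeta(v),\eta(v))$, and $\zeta$, $\eta$ are commuting symplectic vector fields for $\im H$.

For $z\in O$ let $\fk_z\subset\fu_\C$ be the $k$-dimensional space of fields vanishing at $f(z)$. By freeness $\fk_z\cap\bar\fk_z=0$, so $\sigma$ is negative definite on $\fk_z$ and positive definite on $\bar\fk_z$. Thus $a\mapsto\fk_{ax}=\Ad_a\fk_x$ is a holomorphic map from $A_\C$ to the space of maximal negative subspaces of $\sigma$. This space is a bounded domain, so the map is constant.

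Hence $\fk_x$ contains $\zeta\neq0$ with $\Ad_a\zeta=\beta(a)\zeta$ for all $a\in A$. Now $\sigma(\Ad_a\zeta,\Ad_a\zeta)=c(a)\sigma(\zeta,\zeta)$ and $\sigma(\zeta,\zeta)\neq0$, so $|\beta|^2=c$. Therefore the norm of the holomorphic vector field $\zeta$ on $X^\circ$ is $A$-invariant. It is $U$-invariant as $U$ is abelian. By $(\dagger)$, $\zeta$ is parallel. It vanishes at $x$, so it vanishes on $X$, and hence on $\V$.

Write $\zeta=\xi+i\xi'$ with $\xi,\xi'\in\fu$. The linear parts of $\xi$, $\xi'$ are skew-adjoint for $H$ and differ by a factor $-i$, so they vanish. Thus $\xi$ is a constant vector $b\ne0$, tangent to $X$, and $H(b,b)>0$. It follows that $X=\C b\times X_1$ with $X_1\subset b^\perp$. The kernels of $X$ are pulled back from those of $X_1$ by orthogonal projection. So $X_1$ is a regular model of dimension $n-1$, contradicting minimality.
\end{proof}

\begin{prop}\label{NoModelsProp}
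There are no regular models.
\end{prop}
\begin{proof}
Otherwise, let $X$ be minimal. By Lemma \ref{UnipotentLem}, $S=A$. Take a fixed point of $A$ as the origin of $\V$, and decompose $\V^*$ into weight spaces. Since $H$ is nondegenerate, if $\lambda\colon A\to\R_{>0}$ is a weight then so is $c/\lambda$.

Let $\ell$, $\ell'$ be nonzero linear forms of weights $\lambda$, $c/\lambda$. The holomorphic tensor $d\ell\otimes d\ell'$ on $X^\circ$ is nonzero, because $X$ is full, and its norm is $A$-invariant. By $(\dagger)$ it is parallel, so $d\ell$ spans a parallel line subbundle of the cotangent bundle. By the local de Rham theorem this subbundle comes from a K\"ahler factor of complex dimension one. This factor is Ricci-flat, hence flat.

The forms $d\ell$ span the cotangent bundle, so $X^\circ$ is flat. This is impossible, as its kernels are nonzero.
\end{proof}

\subsection{Completion of the proofs of Theorems \ref{MainThm}, \ref{DegenerateThm} and \ref{BernsteinThm}}\label{CompletionSec}

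\begin{proof}[Proof of Theorem \ref{BernsteinThm}]
Put $u=H(f,f)$ and $n=\dim M$. Locally the Einstein equation reads $\det(u_{i\bar j})=e^{-\lambda u}|h|^2$, with $h$ holomorphic and nowhere zero. So $e^{-\lambda u}$ has finite rank, and Lemma \ref{AxLem}, applied on an embedded disc, gives $\lambda=0$.

Suppose $N>n$. Then $X=f(M)$ is a model. Since $f$ is a finite immersion, $M\to\widetilde X$ is a surjective local biholomorphism, and $X^\circ=\widetilde X$. By Proposition \ref{ScaleProp}, $X$ is regular, contradicting Proposition \ref{NoModelsProp}. So $N=n$ and $H$ is positive definite. The map $f$ is then a finite \'etale covering of $\V$, hence an isomorphism.
\end{proof}

For a real polynomial $u$, the coefficients of the sum in \eqref{Expansion} form a Hermitian matrix. Diagonalising it, we can write
\begin{equation}\label{Diagonal}
u=\re p+\sum_{a=1}^N\pm|f_a|^2=\re p+H(f,f),
\end{equation}
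where $f_1,\dots,f_N$ is a basis for the span of the $P_\beta$. The map $f$ is full, and it differs from $P_u$ by a linear embedding.

\begin{proof}[Proof of Theorem \ref{MainThm}]
If $P_u$ is proper, Theorem \ref{BernsteinThm} applies to $f$ in \eqref{Diagonal} and shows that $u$ is standard. So $(iii)$ implies $(i)$.

Clearly $(i)$ implies $(iv)$. It also implies $(ii)$: we may assume $\Psi(0)=0$, and then $Q_u=d\Psi(0)^*\Psi$. An injective polynomial map $\C^n\to\C^n$ is an automorphism \cite{BR}, so $(ii)$ implies $(iii)$.

Finally, suppose $P_u$ is not proper. Then there is a holomorphic map $\gamma$ from a punctured disc to $\C^n$, with a pole at the puncture, such that $f\circ\gamma$ is bounded. By \eqref{Diagonal}, $(u+\re h)\circ\gamma$ is the sum of a bounded function and the real part of a holomorphic function. Its averages over small circles are therefore bounded, and $(iv)$ fails.
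\end{proof}

In the last argument, $\gamma$ maps a radius to a divergent path of finite length. This justifies Remark \ref{MainRmk} $(ii)$.

\begin{proof}[Proof of Corollaries \ref{BochnerCor} and \ref{JacobianCor}]
In Corollary \ref{BochnerCor} we have $Q_u(z)=z$, so $u$ is standard. The formula $Q_u=d\Psi(0)^*\Psi$ shows that $\Psi$ is linear, hence all $c_{\alpha\beta}$ vanish.

In Corollary \ref{JacobianCor}, one direction is the implication from $(ii)$ to $(i)$. For the other, let $\Psi$ be non-injective of degree at most $d$, normalised by $\Psi(0)=0$ and $\det d\Psi=1$. Then $u=|\Psi|^2$ solves \eqref{MA} and $Q_u=d\Psi(0)^*\Psi$ is not injective, so $u$ is not standard. The two special cases follow from the theorems of Wang \cite{Wang} and Moh \cite{Moh}, which prove the Jacobian conjecture in those ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DegenerateThm}]
Apply Proposition \ref{KernelProp} to $f$ in \eqref{Diagonal}. The spaces $df(T_w\C^n)$ span $\V$ and $H$ is nondegenerate. So, at points of rank $r$, the kernel of the complex Hessian is contained in $\ker df=\ker dP_u$. The reverse inclusion is clear.

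If $r=1$, the $f_a$ generate a subfield of $\C(z_1,\dots,z_n)$ of transcendence degree one, containing a nonconstant polynomial. Such a field equals $\C(h)$ for a polynomial $h$ (\cite{Schinzel}, Section 1.2). Since $h\colon\C^n\to\C$ is surjective, each $f_a$ is a polynomial in $h$. By \eqref{Diagonal}, $u=s\circ h+\re p$ for a real polynomial $s$, which is subharmonic because $u$ is plurisubharmonic.
\end{proof}

\end{document}
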